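\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathcal{C}_{\times,+}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\stat}[2]{\par\medskip\noindent\textsc{#1.}\quad\emph{#2}\par\medskip}
\newcommand{\pf}{\noindent\textsc{Proof.}\quad}
\newcommand{\done}{\hfill$\Box$\par\medskip}
\begin{document}

\title{Coherence for Products and Sums by One Induction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A short proof is given of the coherence theorem of Do\v sen and
Petri\'c, according to which an arrow of the free category with binary
products and sums is determined by its type and by the relation it induces
between occurrences of letters. No cut-elimination procedure is used, and no
separate invertibility lemma. Inspection of a shortest term shows that every
arrow has one of five forms. A single induction on types then shows that the
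arrow can be read back from its relation. The maximality of these categories
is derived at the end.
\end{abstract}

\section{Introduction}

Lambek proposed in \cite{lam} that proofs be compared according to their
generality. For conjunction and disjunction this proposal can be made precise
by recording, for each occurrence of a letter in the conclusion, the
occurrences in the premise from which it comes. The record is a binary
relation, the \emph{graph} of the proof. The two projections from $p\wedge p$
to $p$, for example, have different graphs, since they use different
occurrences of $p$.

Proofs may also be compared by treating conjunction as a categorial product
and disjunction as a sum. They then become arrows of the free category $\C$
with binary products and sums. The main theorem of Do\v sen and Petri\'c's
paper \cite{bc} says that the two comparisons agree. With $G(f)$ standing for
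the graph of $f$, for all $f,g:A\to B$ one has
\begin{center}
$f=g$ \emph{in} $\C$ \quad\emph{iff}\quad $G(f)=G(g)$.
\end{center}
The implication from left to right is routine. Our subject is the other
implication, the faithfulness of $G$.

The proof in \cite{bc} uses two term calculi and has four stages. First comes
cut elimination. Then every arrow is factored into a so-called $K$-$L$ normal
form. Next come invertibility lemmata, which say that an arrow factors through
a projection or an injection when its graph does. Finally, two arrows with the
same graph are compared by induction on their type. The simplest proof we know
of was given later by the same authors (\cite{ptc}, revised version, Section
9.4; see also \cite{rev}). It dispenses with the second stage and keeps the
other three, each with an induction of its own.

The proof below consists of a table with four entries and one induction. There
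are two savings. First, cut elimination has to push compositions into pairs
and copairs, which duplicates subterms and calls for a termination argument.
We need to know only the outermost form of an arrow, and this can be seen on a
shortest term for it, with compositions left where they are (Section 3).
Second, we do not compare two arrows, but show that a fixed recipe recovers
each arrow from its graph (Section 4). The recipe extracts a projection
whenever the graph permits, so the induction hypothesis already supplies the
factorizations for which invertibility lemmata were needed. Of those lemmata
there remain two one-line equations. Cut elimination comes out as a corollary,
together with a canonical term for every arrow.

Several ingredients are old. The statement of the lemma in Section 3 is a
categorial form of Whitman's condition for free lattices \cite{whi}. It is
part of what Joyal calls softness \cite{joy}, and it is obtained by cut
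elimination in \cite{bc} and by Cockett and Seely in \cite{cs}. Our argument
for it adapts Prawitz's observation that along a branch of a normal deduction
the eliminations precede the introductions \cite{pra}. Reading a term from a
graph is known as sequentialization in the theory of additive proof nets (see
\cite{hug} and \cite{hvg}), and deriving coherence from a one-sided inverse of
the interpretation is the method of Beylin and Dybjer for monoidal categories
\cite{bd}. What we offer is the short argument that results from combining
these ideas. No result of the works cited is assumed in it.

\section{Free Categories with Products and Sums}

\emph{Formulae} $A,B,\ldots$ are built from an arbitrary set of letters
$p,q,\ldots$ with the binary connectives $\times$ and $+$. Every \emph{term}
has a type $A\to B$. The atomic terms are the identities, projections and
injections
\[
\id_A:A\to A,\qquad k^i:A_1\times A_2\to A_i,\qquad l^i:B_i\to B_1+B_2,
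\]
for $i\in\{1,2\}$; we leave the formula indices of $k^i$ and $l^i$ implicit.
The remaining terms are composites, pairs and copairs:
\[
\frac{f:A\to B\quad g:B\to C}{g\circ f:A\to C}
\]
\[
\frac{f_1:A\to B_1\quad f_2:A\to B_2}
     {\langle f_1,f_2\rangle:A\to B_1\times B_2}
\qquad\quad
\frac{f_1:A_1\to B\quad f_2:A_2\to B}{[f_1,f_2]:A_1+A_2\to B}
\]
The objects of $\C$ are the formulae. Its arrows are the terms modulo the
congruence generated by the identity and associativity laws for $\circ$ and by
the well-typed instances of
\[
\begin{array}{lll}
(\beta) & k^i\circ\langle f_1,f_2\rangle=f_i,\qquad
        & [f_1,f_2]\circ l^i=f_i,\\[.1cm]
(\eta)  & \langle k^1\circ f,k^2\circ f\rangle=f,\qquad
        & [f\circ l^1,f\circ l^2]=f.
\end{array}
\]
Applying $(\eta)$ and then $(\beta)$ to $\langle h_1,h_2\rangle\circ h$, we
obtain the familiar equation
\[
(*)\qquad\langle h_1\circ h,h_2\circ h\rangle=\langle h_1,h_2\rangle\circ h.
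\]

This is the category $\C$ of \cite{bc}. There the operations $K^if=f\circ k^i$
and $L^if=l^i\circ f$ are primitive, and $k^i$ and $l^i$ are defined as
$K^i\id$ and $L^i\id$. The equations $(K1)$--$(K4)$ of \cite{bc} follow from
associativity, $(\beta)$, $(*)$ and $(\eta)$. Conversely, $(K1)$ yields
$K^if=f\circ k^i$, $(K2)$ yields $(\beta)$ for products, and $(K3)$ with
$(K4)$ yields $(\eta)$ for products. Sums are treated dually.

\section{Shortest Terms}

In the following lemma $g$, $g_1$ and $g_2$ are arbitrary terms, in which
composition may occur.

\stat{Lemma 3.1}{Every term $f:A\to B$ is equal to a term of one of the forms
\[
(1)\ g\circ k^i,\qquad (2)\ [g_1,g_2],\qquad (3)\ \langle g_1,g_2\rangle,
\qquad (4)\ l^i\circ g,\qquad (5)\ \id_p.
\]}

\pf If $A$ is a sum or $B$ is a product, then $(\eta)$ gives form (2) or (3).
Suppose that neither is the case. If $f$ is equal to an identity, then $A$,
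being also $B$, must be a letter, and we have form (5).

Otherwise, take a term equal to $f$ with the fewest occurrences of atomic
terms. By associativity, write it as $t_n\circ\cdots\circ t_1$, where no $t_j$
is itself a composite. No $t_j$ is an identity, for it could be dropped. Call
injections and pairs \emph{introductions}, and projections and copairs
\emph{eliminations}. An introduction $t_j$ cannot be followed by an
elimination $t_{j+1}$:
\begin{center}
\begin{tabular}{l|ll}
 & $t_j$ an injection & $t_j$ a pair\\ \hline
$t_{j+1}$ a projection & types do not match & $(\beta)$ shortens the term\\
$t_{j+1}$ a copair & $(\beta)$ shortens the term & types do not match
\end{tabular}
\end{center}
So $t_1$ is an elimination or $t_n$ is an introduction. In the first case
$t_1$ is a projection, because $A$ is not a sum, and we have form (1). In the
second case $t_n$ is an injection, because $B$ is not a product, and we have
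form (4). (If $n=1$, take an identity for $g$.)\done

We call the terms $g$, $g_1$ and $g_2$ in these forms the \emph{parts}. The
type of a part is shorter than the type of $f$, since it is obtained by
replacing $A$ or $B$ by an immediate subformula.

\section{Coherence}

Let $|A|$ be the set of occurrences of letters in $A$. We regard both
$|A_1\times A_2|$ and $|A_1+A_2|$ as having $|A_1|$ and $|A_2|$ as
complementary subsets. (Numbering occurrences from the left turns these sets
into the finite ordinals used in \cite{bc}.) A \emph{graph of type} $A\to B$
is a relation $R\subseteq|A|\times|B|$, taken together with that type. Its
elements are called \emph{links}.

The graph $G(f)$ of a term $f$ has the same type as $f$. For $\id_A$ it is the
identity relation, for $l^i$ the inclusion of $|B_i|$ in $|B_1+B_2|$, and for
$k^i$ the converse of the inclusion of $|A_i|$ in $|A_1\times A_2|$. Further,
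\[
\begin{array}{rcl}
G(g\circ f)&=&G(g)\circ G(f),\\
G(\langle f_1,f_2\rangle)&=&G(f_1)\cup G(f_2),\\
G([f_1,f_2])&=&G(f_1)\cup G(f_2).
\end{array}
\]
Thus $g\circ k^i$ and $l^i\circ g$ have the same links as $g$. On the other
hand, $k^i\circ f$ keeps just the links of $f$ that end in the $i$-th factor,
and $f\circ l^i$ keeps just those that begin in the $i$-th summand. So $G$
respects $(\beta)$ and $(\eta)$, and it is a functor from $\C$ to the category
of relations. It is the functor $G$ of \cite{bc}.

We now go in the opposite direction. For a \emph{nonempty} graph $R$ of type
$A\to B$, the term $T(R):A\to B$ is given by the \emph{first} of the following
clauses whose condition holds. Here $R_{C,D}$ is the restriction
$R\cap(|C|\times|D|)$, of type $C\to D$.
\begin{center}
\begin{tabular}{lll}
 & \emph{condition} & $T(R)$\\[.1cm]
(1) & $A$ is $A_1\times A_2$ and all links begin in $A_i$
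    & $T(R_{A_i,B})\circ k^i$\\[.05cm]
(2) & $A$ is $A_1+A_2$ & $[T(R_{A_1,B}),T(R_{A_2,B})]$\\[.05cm]
(3) & $B$ is $B_1\times B_2$
    & $\langle T(R_{A,B_1}),T(R_{A,B_2})\rangle$\\[.05cm]
(4) & $B$ is $B_1+B_2$ and all links end in $B_i$
    & $l^i\circ T(R_{A,B_i})$\\[.05cm]
(5) & $A$ and $B$ are the same letter $p$ & $\id_p$
\end{tabular}
\end{center}
Since $R$ is nonempty, the index $i$ in (1) and (4) is unique. We leave $T(R)$
undefined if $R$ is empty, if no condition holds, or if the selected clause
calls for an undefined value.

\stat{Reconstruction}{For every term $f:A\to B$, the term $T(G(f))$ is defined
and is equal to $f$ in $\C$. In particular, $G(f)$ is nonempty.}

\pf We use induction on the length of the type. Let $(n)$ be the \emph{first}
form in Lemma 3.1 in which $f$ can be written, and write $f$ in that form. By
the induction hypothesis, every part $g$ has a nonempty graph and satisfies
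$g=T(G(g))$. Hence $G(f)$ is nonempty, as it is also for $n=5$. By the
definition of $G$, the graph $G(f)$ satisfies condition $(n)$, and its
restrictions in clause $(n)$ are the graphs of the parts. So clause $(n)$
yields a term equal to $f$. It remains to see that no condition $(m)$ with
$m<n$ holds.

If condition (2) or (3) holds, then by $(\eta)$ we can write $f$ in the form
with that number. If condition (4) holds, then $B$ is not a letter, and so
$n\leq 4$.

Suppose, finally, that condition (1) holds with index $i$, while $n>1$. As $A$
is a product, $n$ is 3 or 4. Then every part $g$ has source $A$, and all its
links begin in $A_i$. So $T(G(g))$, which is equal to $g$, is given by clause
(1) and has the form $h\circ k^i$. Therefore
\[
f=\langle h_1\circ k^i,h_2\circ k^i\rangle=\langle h_1,h_2\rangle\circ k^i
\qquad\mbox{or}\qquad
f=l^j\circ(h\circ k^i)=(l^j\circ h)\circ k^i.
\]
In both cases $f$ can be written in form (1), which contradicts $n>1$.\done

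\stat{Faithfulness of $G$}{Terms $f,g:A\to B$ with $G(f)=G(g)$ are equal in
$\C$.}

\pf We have $f=T(G(f))=T(G(g))=g$.\done

This completes the proof of coherence. As an illustration, the term
$l^1\circ\langle k^1,k^1\rangle$ of type $p\times q\to(p\times p)+r$ has the
graph
\begin{center}
\begin{picture}(100,60)
\put(40,50){\makebox(0,0){$p$}}
\put(55,50){\makebox(0,0){$\times$}}
\put(70,50){\makebox(0,0){$q$}}
\put(17,10){\makebox(0,0){$($}}
\put(25,10){\makebox(0,0){$p$}}
\put(40,10){\makebox(0,0){$\times$}}
\put(55,10){\makebox(0,0){$p$}}
\put(63,10){\makebox(0,0){$)$}}
\put(74,10){\makebox(0,0){$+$}}
\put(87,10){\makebox(0,0){$r$}}
\put(39,43){\line(-1,-2){13}}
\put(41,43){\line(1,-2){13}}
\end{picture}
\end{center}
from which clauses (1), (4), (3) and (5), in that order, produce
$(l^1\circ\langle\id_p,\id_p\rangle)\circ k^1$.

In general, $T(G(f))$ is a canonical representative of the arrow $f$. When
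written with $K^i$ and $L^i$ it contains no composition, so cut elimination
for $\C$ follows. Equality of terms of the same type is decided by comparing
two finite relations.

The nonemptiness of graphs, which fixes the index $i$, depends on the absence
of constants. With a terminal object I, the two projections from
$(\mathrm{I}+\mathrm{I})\times(\mathrm{I}+\mathrm{I})$ to
$\mathrm{I}+\mathrm{I}$ both have the empty graph, although they differ in the
category of sets. (This example also shows that a separate assertion of
\cite{bc}, coherence for cartesian categories with an additional bifunctor
$+$, needs a restriction. The theorem proved above does not depend on it.) For
equality of arrows in the presence of terminal and initial objects, see
\cite{csa} and \cite{hei}.

\section{Maximality}

Coherence is applied in \cite{bc} to show that no equation can be added to
those of $\C$ without collapse. For completeness we derive this too. The plan,
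which is to isolate one link, is that of \cite{bc}. The recursion we use to
carry it out is like the one in Lengyel's isolation lemma for Boolean
categories \cite{len}.

\stat{Maximality}{Let $f,g:A\to B$ be unequal in $\C$, and let $\mathcal{B}$
be a category with binary products and sums in which $f=g$ holds under every
assignment of objects to letters. Then $\mathcal{B}$ is a preorder.}

\pf By faithfulness we may assume that some link $(x,y)$ is in $G(f)$ and not
in $G(g)$. Replace every letter by $p$. The links are unchanged, and the
equation still holds in $\mathcal{B}$. For every formula $D$ in the letter $p$
there is a term $d:p\to D$, built from $\id_p$ with pairs and injections.

We define $a:p\times p\to A$, whose graph links the first $p$ to $x$ and to
nothing else. If $A$ is $p$, take $k^1$. Otherwise, let $a'$ be the term
obtained for the immediate subformula $A_i$ that contains $x$. If $A$ is a
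sum, take $l^i\circ a'$. If $A$ is a product, take the pair with $a'$ in place
$i$ and $d\circ k^2$ in the other place. Dually, we obtain $b:B\to p+p$, whose
graph links $y$, and nothing else, to the first $p$.

The link from the first $p$ to the first $p$ is then in $G(b\circ f\circ a)$
and not in $G(b\circ g\circ a)$. Repeated use of Lemma 3.1 shows that every
arrow of type $p\times p\to p+p$ is some $l^j\circ k^i$. Hence
$l^1\circ k^1=l^j\circ k^i$ holds in $\mathcal{B}$, for every value of $p$,
with $i=2$ or $j=2$. If $i=2$, composing with $[\id_p,\id_p]$ gives $k^1=k^2$,
and so any parallel arrows $h_1$ and $h_2$ of $\mathcal{B}$ satisfy
\[
h_1=k^1\circ\langle h_1,h_2\rangle=k^2\circ\langle h_1,h_2\rangle=h_2.
\]
The case $j=2$ is dual.\done

\end{document}
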